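# An elementary proof of the Kuehn–Szmolyan theorem on relaxation oscillations in the Olsen model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuehn and Szmolyan proved that the Olsen model has stable non-classical relaxation oscillations in a canard regime and in a jump regime. We give a self-contained proof that uses one cross-section, elementary differential inequalities and the convexity of $1/(ab)$. It needs no blow-up and no invariant manifold theory. It also covers the whole range between the two regimes, and every $\mu$ above an explicit threshold.

## 1. Introduction

In the scaling of [KS], Olsen's model [O] of the peroxidase–oxidase reaction is

$$
\begin{aligned}
\frac{da}{ds}&=\mu-\alpha a-aby, &\qquad \varepsilon^2\frac{dx}{ds}&=(b-\xi)x-x^2+3aby+\delta,\\
\frac{db}{ds}&=\nu(1-bx-aby), &\varepsilon^2\frac{dy}{ds}&=\kappa(x^2-y-aby),
\end{aligned}\tag{1}
$$

with $\delta\ge0$. Our $x,y,\nu$ are called $x_2,y_2,\epsilon_b$ in [KS]. The *standard values* are $\alpha=0.37$, $\nu=0.062$, $\xi=0.98$, $\kappa=3.93$.

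The Hausdorff distance $d_H$ is measured in the variables $(a,b,\hat x,\hat y)=(a,b,\varepsilon x,\varepsilon^2y)$. In these variables there are two formal limit flows.

* The *drift* on $\mathcal L_0=\{\hat x=\hat y=0\}$ is $da/ds=\mu-\alpha a$, $db/ds=\nu$. This plane attracts for $b<\xi$ and repels for $b>\xi$.
* The *loops* on $\mathcal C_0=\{\hat x^2=3ab\hat y\}$ solve $\dot a=-ab\hat y$, $\dot b=-\nu ab\hat y$, $\dot{\hat y}=\kappa(2ab-1)\hat y$. Dots refer to the time $t=s/\varepsilon^2$.

A *singular cycle with cap* $\Delta\in[0,\infty]$ is a closed curve in $\{a,b>0\}$ consisting of a drift arc from $b=\xi-h_0$ to $b=\xi+h_1$ and a loop leading back, where

$$h_0>0,\qquad h_1=\min(h_0,\Delta).$$

The canard and jump candidates of [KS] are the cases $\Delta=\infty$ and $\Delta=0$.

### Previous results

Kuehn and Szmolyan [KS, Theorem 2.2] take the standard values, $\mu$ in some open interval, and $\varepsilon$ small. They obtain a locally asymptotically stable periodic orbit, converging to a singular cycle, in two cases.

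1. **Canard case:** $\delta=O(\varepsilon^2e^{-K_1/\varepsilon^2})$ for some fixed $K_1>0$. The orbit stays $O(\varepsilon^2)$-close to the repelling part of $\{x=y=0\}$ for an $s$-time of order one.
2. **Jump case:** $\delta=K_2\varepsilon^2$ with $K_2>0$ fixed. The orbit has no canard segment and leaves $\mathcal L_0$ at $b=\xi+o(1)$.

Theirs is the only proof I know. It uses Fenichel theory, a blow-up in two charts, two centre manifold reductions, the transcritical passage theorem of [KrS], a theorem on delayed loss of stability, and a separate transcendental equation for each case.

Later general results do not replace it. The criterion of Hsu and Ruan [HR] needs an invariant plane and a normally hyperbolic take-off point. Beldiman and Halanay [BH] note that the Olsen model lies outside their assumptions.

### The result

**Theorem 1.** Fix $\alpha,\nu,\xi,K>0$ and $\kappa>2\xi$, and put $\mu_*=1+\alpha/(2\xi)$.

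**(a)** For $\mu>\mu_*$ and $\Delta\in[0,\infty]$ there is exactly one singular cycle $\Gamma(\mu,\Delta)$. It depends continuously on $(\mu,\Delta)$.

Now let $\mu$ range over a compact subset of $(\mu_*,\infty)$, let $0\le\delta\le K\varepsilon^2$, and put

$$\Delta=\sqrt{2\nu\varepsilon^2\log(1/\delta)}\qquad(\Delta=\infty\text{ if }\delta=0).$$

The following hold for small $\varepsilon$, uniformly in $\mu$ and $\delta$.

**(b)** System (1) has a periodic orbit $\psi_\varepsilon$ with $d_H(\psi_\varepsilon,\Gamma(\mu,\Delta))=o(1)$. Its three nontrivial Floquet multipliers lie strictly inside the unit circle.

**(c)** The orbit consists of an arc of $s$-duration $O(\varepsilon^2\log(1/\varepsilon))$ and a slow arc. On the slow arc $x,y=o(1)$, and $b$ increases at speed $\nu+o(1)$ from $\xi-h_0+o(1)$ to $\xi+h_1+o(1)$. Where $b\ge\xi$ on this arc,

$$2\nu\varepsilon^2\log(x+y/\kappa)=(b-\xi)^2-h_1^2+o(1).$$

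**Theorem 1 contains the theorem of [KS].** The standard values satisfy $\kappa>2\xi$ and give $\mu_*=233/196$. Take any open interval of $\mu$ with compact closure in $(\mu_*,\infty)$. Existence and stability follow from (b).

In the jump case $\Delta\to0$, so $\psi_\varepsilon\to\Gamma(\mu,0)$. By (c), the orbit leaves the plane at $b=\xi+o(1)$ and spends $s$-time $o(1)$ in $\{b>\xi\}$.

In the canard case, for any $K_1>0$, we have $\Delta\ge\sqrt{2\nu K_1}$ for small $\varepsilon$. Hence $h_1$ is bounded away from zero. By (c), $x$ and $y$ are exponentially small while $\xi\le b\le\xi+h_1/2$. This is the canard segment.

The limit in the canard case needs one clarification. Let $h_\infty<\xi$ be the value of $h_0$ for $\Gamma(\mu,\infty)$. By uniqueness, $h_1=\min(h_\infty,\Delta)$, and $\Gamma(\mu,\Delta)=\Gamma(\mu,\infty)$ for $\Delta\ge h_\infty$. So the limit is the maximal-delay cycle of [KS] whenever $K_1\ge h_\infty^2/(2\nu)$. For smaller $K_1$ the limit depends on $\delta$. For instance, $\delta=0$ gives delay $h_\infty$, whereas $\delta=\varepsilon^2e^{-K_1/\varepsilon^2}$ gives delay $\sqrt{2\nu K_1}$. Part (b) is the form of the convergence statement that holds for every admissible $\delta$.

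### What is new, and what is borrowed

The main contribution is the proof. The uniformity in $\delta\in[0,K\varepsilon^2]$, the full range $\mu>\mu_*$ and the uniqueness in (a) also go beyond [KS]. Like [KS], we do not cover Olsen's own value $\mu=0.97$.

The drift–loop picture, the integrability of the loops and the ratio $y/x^2$ come from [KS]. Computing a delay on a logarithmic scale is classical; see [H] and its references. The effect of a small imperfection on the delay is studied in [EM]. For other networks, [BH] use a positive linear combination of the fast species and show that an exponentially small source caps the delay. Our fixed point argument follows the idea of Clarke's inverse function theorem [C].

## 2. The singular cycle

Write $u=(a,b)$, $p=ab$ and $\beta=b-\xi$, and work in the open quadrant $a,b>0$.

The drift conserves $j=(\mu-\alpha a)e^{\alpha\beta/\nu}$. For $b<\xi$, let $Su$ be the point on the drift orbit of $u$ at which $\beta=\min(\xi-b,\Delta)$.

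Put $\ell=b/\nu-a$. Each line $\ell=\text{const}$ crosses the hyperbola $p=\frac12$ once, transversally. Let $G$ be the smooth function that vanishes on this hyperbola and satisfies

$$(\partial_a+\nu\partial_b)G=g:=2-1/p .$$

Along each line, $G$ is strictly convex and tends to $+\infty$ at both ends. So $\Phi=(\ell,G)$ maps each side of the hyperbola diffeomorphically onto $\mathbb R\times(0,\infty)$. Define

$$P:\{p>\tfrac12\}\to\{p<\tfrac12\},\qquad \Phi(Pu)=\Phi(u).$$

The loops conserve $\ell$ and $G+\hat y/\kappa$. The loop leaving $\mathcal L_0$ at $u_1$ therefore lies over the chord from $u_1$ to $Pu_1$, and is given by

$$\hat y=\kappa\,(G(u_1)-G(u)),\qquad \hat x=\sqrt{3p\hat y}.\tag{2}$$

Thus singular cycles correspond to fixed points $u_0$ of $PS$, with $u_1=Su_0$.

**Proof of Theorem 1(a).** Let $\theta>0$ be the duration of the drift. Then $h_0+h_1=\nu\theta$ and $h_1=\min(\nu\theta/2,\Delta)$. The condition $\ell(u_0)=\ell(u_1)$ says that $a_1-a_0=\theta$. With $v_i=\mu-\alpha a_i$ and $E=e^{-\alpha\theta}$, this gives

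$$v_1=Ev_0,\qquad v_0=\frac{\alpha\theta}{1-E}.\tag{3}$$

So $\theta$ determines the chord. We have $u_1-u_0=\theta(1,\nu)$, and the midpoint is

$$\Big(\frac\mu\alpha-\frac\theta2\coth\frac{\alpha\theta}2,\ \ \xi-\max\big(\tfrac{\nu\theta}2-\Delta,\,0\big)\Big).$$

The remaining condition $G(u_0)=G(u_1)$ says that *the mean of $1/p$ over the chord equals 2*. It forces $p(u_0)<\frac12<p(u_1)$.

As $\theta$ grows, the chord lengthens, and its midpoint moves strictly left and weakly down. The function $1/(ab)$ is convex and decreases in each variable. Hence its mean over the chord increases strictly with $\theta$.

As $\theta\to0$, the mean tends to $\alpha/((\mu-1)\xi)$, which is less than 2 because $\mu>\mu_*$. At a finite value of $\theta$ the endpoint $u_0$ reaches an axis, and there the mean tends to $\infty$. So exactly one $\theta$ gives mean 2. By strict monotonicity, it depends continuously on $(\mu,\Delta)$. ∎

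The map $S$ has a corner at $h_0=\Delta$, so we allow every slope between the two one-sided ones. For $\lambda\in[0,1]$, let $S_\lambda(u)$ be the linear map from tangent vectors at $u$ to tangent vectors at $Su$ defined by

$$dj_1=dj_0,\qquad db_1=-\lambda\,db_0 .$$

Put $A_\lambda(u)=DP(Su)\,S_\lambda(u)$. This matrix is continuous in $u$ and affine in $\lambda$.

**Lemma 2.** At the fixed point of $PS$, every $A_\lambda$ has spectral radius less than 1.

*Proof.* Use the coordinates $\sigma=b/\nu$ and $\ell$. We have $dj=\alpha e^{\alpha\beta/\nu}\big((\mu-\alpha a-1)\,d\sigma+d\ell\big)$. So $S_\lambda$ is

$$d\sigma_1=-\lambda\,d\sigma_0,\qquad d\ell_1=k\,d\sigma_0+E\,d\ell_0,\qquad k=v_1-E-\lambda(1-v_1).$$

By (3), $v_1>E$ and $v_1=\sqrt E\,\frac{\alpha\theta/2}{\sinh(\alpha\theta/2)}<\frac{1+E}2$. Hence

$$-\lambda<k<\tfrac12(1-\lambda)(1-E).\tag{4}$$

The map $P:u_1\mapsto u_2$ preserves $\ell$ and satisfies $\int_{\sigma_2}^{\sigma_1}g\,d\sigma=0$. Differentiating at $u_2=u_0$ gives

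$$d\sigma_2=-\gamma\,d\sigma_1+m\,d\ell_1,\qquad \gamma=\frac{g(u_1)}{|g(u_0)|},\qquad m=\frac1{|g(u_0)|}\int_{\sigma_0}^{\sigma_1}\frac{d\sigma}{a^2b}.$$

On the chord, $g$ is concave with mean zero, so $g(u_0)+g(u_1)\le0$. Also $\partial_\sigma g>1/(a^2b)$. These two facts give

$$0<\gamma\le1,\qquad 0<m<1+\gamma.\tag{5}$$

Now

$$A_\lambda=\begin{pmatrix}\lambda\gamma+mk&mE\\ k&E\end{pmatrix}$$

has determinant $\lambda\gamma E\in[0,1)$. By (4) and (5),

$$
\begin{aligned}
1-\operatorname{tr}+\det&=(1-\lambda\gamma)(1-E)-mk>0,\\
1+\operatorname{tr}+\det&=(1+\lambda\gamma)(1+E)+mk>0 .
\end{aligned}
$$

These three inequalities place both eigenvalues inside the unit circle. ∎

## 3. The cross-section

By compactness and (a), it suffices to prove (b) and (c) along sequences of parameters for which $\varepsilon\to0$, $\mu$ converges, and $\Delta$ converges in $[0,\infty]$. Fix such a sequence. From now on $\Delta$ denotes the limit, and $S$, $A_\lambda$, $\Gamma$ refer to the limiting parameters. Let $\bar u$ be the fixed point of $PS$.

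Since $h_1\le h_0<\xi$, some compact rectangle $Q\subset\{a>0,\ 0<b<2\xi\}$ contains the projection of $\Gamma$ in its interior. Choose a closed disc $B$ centred at $\bar u$, and $c_0>0$, so small that:

* for $u\in B$, the drift arc from $u$ to $Su$ and the chord from $Su$ to $PSu$ lie in the interior of $Q$;
* $2p-1\ge2c_0$ on $S(B)$;
* $2p-1\le-2c_0$ and $\beta\le-2c_0$ on $B\cup PS(B)$.

The letters $c,C$ denote positive constants that may change from line to line, and $\asymp$ means equality up to such factors. All estimates are uniform in the initial point. Put

$$\eta=\varepsilon^2,\qquad L=\sqrt{\log(1/\varepsilon)},\qquad \rho=1/L .$$

Thus $\rho\to0$, while $\varepsilon e^{CL}\to0$ for every $C$.

We measure the size of the fast variables by $z=x+y/\kappa$. The terms $x^2$ cancel in its equation:

$$\dot z=\beta x+(2p-1)y+\delta.\tag{6}$$

**Lemma 3.** There are constants $0<q_-<q_+$ such that, while $u\in Q$, the conditions $x>0$, $x\ge\delta/(2\xi)$ and $q_-\le y/x^2\le q_+$ persist in forward time. They imply

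$$\delta\le Cx\le Cz,\qquad y\asymp x^2\asymp\frac{z^2}{1+z}.\tag{7}$$

*Proof.* The conditions on $x$ persist because $\dot x\ge\delta-\xi x-x^2$ and $\delta$ is small. The ratio $q=y/x^2$ satisfies

$$\dot q=\kappa-\big[\kappa(1+p)+2\beta+2\delta/x\big]q+2xq(1-3pq).$$

The bracket lies between $\kappa-2\xi>0$ and a constant. So $\dot q>0$ for small $q$ and $\dot q<0$ for large $q$, uniformly in $x$. Finally, $z\asymp x(1+x)$ gives (7). ∎

Our cross-section is $\Sigma=\{z=\rho\}$, with coordinates $u$ and $r=y/z^2$. On $\Sigma$, the conditions of Lemma 3 say that $r$ lies in a compact interval $I$, which is bounded uniformly in $\varepsilon$.

We follow the solution from $(u_0,r_0)\in B\times I$ to its next two intersections $(u_1,r_1)$ and $(u_2,r_2)$ with $\Sigma$. We also follow a tangent vector to $\Sigma$, normalised by

$$|du_0|+\eta\,|dr_0|\le1.\tag{8}$$

Write $h_0=\xi-b_0$ and $h_1=\min(h_0,\Delta)$.

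## 4. The slow passage: $z\le\rho$

**Proposition 4.** The solution enters $\{z<\rho\}$ and returns to $\Sigma$ transversally, with

$$u_1=Su_0+o(1),\qquad b_1\ge\xi-C\varepsilon .$$

For some $\lambda\in[0,1]$, depending on the solution but not on the tangent vector,

$$du_1=S_\lambda(u_0)\,du_0+o(1),\qquad dr_1=O(L^4).$$

*Proof.* While $z\le\rho$ and $u\in Q$, we have $\dot b=\nu\eta(1+O(z))$. So we can use $\tau=(b-b_0)/(\nu\eta)=O(1/\eta)$ as time, and we write $'=d/d\tau$. Substituting $y=rz^2$ and $x=z-rz^2/\kappa$ gives $\beta'=\nu\eta$ and

$$
\begin{aligned}
j'&=\eta zf_1,\\
z'&=\beta z+\delta+z(zf_2+\delta f_3),\\
r'&=\kappa-\big[\kappa(1+p)+2\beta+2\delta/z\big]r+zf_4+\delta f_5 .
\end{aligned}\tag{9}
$$

The $f_i$ are functions of $(j,b,z,r)$ with bounded $C^1$ norms.

**Step 1: the exit point.** We have $j=j_0+O(\rho)$ and $z'=(\beta+O(z))z+\delta$. In particular $z'(0)<0$. Variation of constants gives

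$$z(\tau)=\rho\exp\frac{\beta(\tau)^2-h_0^2+O(\rho)}{2\nu\eta}+\delta\int_0^\tau\exp\frac{\beta(\tau)^2-\beta(\sigma)^2+O(\rho)}{2\nu\eta}\,d\sigma .$$

Here $\eta\log\rho\to0$ and $2\nu\eta\log\delta\to-\Delta^2$. The exponential order of the integral is set by the least value of $|\beta(\sigma)|$. Hence

$$2\nu\eta\log z=\beta^2-\min\big\{h_0^2,\ \Delta^2+\min(\beta,0)^2\big\}+o(1).\tag{10}$$

For $\beta\ge-C\rho$, the right side is $\beta^2-h_1^2+o(1)$. So $z\le\rho$ forces $\beta\le h_1+o(1)$. Therefore $u$ stays in the interior of $Q$, and $z$ returns to $\rho$ at a first time $T>0$.

At that time $z'\ge0$, so $\beta_1:=\beta(T)\ge-C\rho$. Then (10) gives $\beta_1=h_1+o(1)$. Thus $u_1=Su_0+o(1)$ and $T\asymp1/\eta$.

**Step 2: the variational equations.** Let $J,Z,R$ be the variations of $j,z,r$ at fixed $b$. Then $\zeta=Z/z$ and $V=Z/z^2$ are the variations of $\log z$ and $-1/z$. Put $N=|J|+|\zeta|+|R|$. Differentiating (9) and using $\delta\le Cz$ gives

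$$J'=O(\eta zN),\qquad \zeta'=-(\delta/z)\zeta+O(zN),\tag{11}$$

$$R'=-\Lambda R+O\big(|J|+(z^2+\delta)|V|\big),\qquad\Lambda\ge c,\tag{12}$$

$$V'=-(\beta+2\delta/z)V+O\big(|J|+|R|+(z^2+\delta)|V|\big).\tag{13}$$

At a transversal crossing of $\Sigma$, the tangent vector to $\Sigma$ is

$$(dj,0,dr)=(J,Z,R)+(j',z',r')\,\frac{db}{\nu\eta}.\tag{14}$$

By (8), the initial values therefore satisfy

$$J(0)=dj_0+O(\rho),\qquad \nu\eta\,\zeta(0)=h_0\,db_0+O(\rho),\qquad N(0)=O(1/\eta).$$

Consider *any initial interval on which $\int z\,d\tau=O(\rho)$*. Since $(z^2+\delta)|V|\le C|\zeta|$, equation (12) gives $\sup|R|\le|R(0)|+C\sup(|J|+|\zeta|)$. Together with (11), this gives $\sup N\le CN(0)+C\rho\sup N$. Hence on this interval

$$N=O(1/\eta),\qquad J=dj_0+O(\rho),\qquad \nu\eta\,\zeta=h_0\,e^{-\int_0^\tau\delta/z}\,db_0+O(\rho).\tag{15}$$

Steps 3 and 4 treat $\Delta>0$ and $\Delta=0$. In each case we prove that $\beta_1\ge-C\varepsilon$, that $db_1=-\lambda\,db_0+o(1)$, and that

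$$z'(T)\ge c\rho^2,\qquad N=O(1/\eta)\ \text{ and }\ J=dj_0+o(1)\ \text{ on }[0,T].\tag{16}$$

By (14), these give $dj_1=dj_0+o(1)$, and hence the formula for $du_1$.

**Step 3: the case $\Delta>0$.** Here $\delta\le e^{-c/\eta}$ and $\beta_1\ge c$. By (10), $z\le e^{-c/\eta}$ for $-h_0/2\le\beta\le h_1/2$. Before this range $z'\le-cz+\delta$, and after it $z'\ge cz$. So $\int_0^Tz=O(\rho)$, and (15) holds on $[0,T]$. This proves (16). By (14),

$$db_1=-\lambda\,db_0+O(\rho),\qquad \lambda=\frac{h_0}{\beta_1}\,e^{-\int_0^T\delta/z}>0 .$$

If $\beta_1\ge h_0$, then $\lambda\le1$. If $\beta_1<h_0$, integrate $(\log z)'=\beta+\delta/z+O(z)$ over $[0,T]$ to get

$$\log\lambda=\log\frac{h_0}{\beta_1}-\frac{h_0^2-\beta_1^2}{2\nu\eta}+O(\rho)\le C\rho .$$

So we may replace $\lambda$ by $\min(\lambda,1)$.

**Step 4: the case $\Delta=0$.** Here $\delta>0$ and $\log(1/\delta)=o(1/\eta)$. We show that $\lambda=0$ works.

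*The solution.* For $\beta<0$, compare $z$ with the increasing function $\bar z=3\delta/(2|\beta|)$. While $z\ge\bar z$ and $\beta\le-h_0/2$, we have $z'\le-cz$. So $z$ first reaches $\bar z$ at a time $\tau_0=O(\log(1/\delta))$.

Where $z=\bar z$, we have $z'\le-\delta/2+C\delta^2/\beta^2$. Since $\delta\le K\varepsilon^2$, this is negative for $\beta\le-C_1\varepsilon$, if $C_1$ is a large constant. Hence $z\le\bar z=O(\varepsilon)$ from time $\tau_0$ until $\beta=-C_1\varepsilon$. In particular $\beta_1\ge-C_1\varepsilon$.

From then on $u=Su_0+o(1)$, so $2p-1\ge c_0$. Let $\omega$ be the indicator function of $\{-C_1\varepsilon\le\beta\le0\}$, and note that $\int\varepsilon\omega\,d\tau=O(1)$. By (6) and (7),

$$z'\ge cz^2-C\rho\,\varepsilon\omega\qquad\text{for }\beta\ge-C_1\varepsilon .$$

This gives $z'(T)\ge c\rho^2$. Integrating it gives $\int z^2=O(\rho)$ on this last stretch. The two earlier stretches contribute $O(\rho^2)$ and $O(\delta^2/(\eta\varepsilon))=O(\varepsilon)$. Using Cauchy–Schwarz for the second bound, we obtain

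$$\int_0^Tz^2=O(\rho),\qquad\int_0^Tz=O(\sqrt\rho/\varepsilon).\tag{17}$$

*The variation.* On $[\tau_0,T]$, the comparison with $\bar z$ gives $\beta+2\delta/z\ge|\beta|/3-C\varepsilon\omega$. Put $M=|V|+C_2|R|$ with $C_2$ large. By (12) and (13), almost everywhere,

$$M'\le\big[-c|\beta|+C(\varepsilon\omega+z^2+\delta)\big]M+C|J| .$$

The integral of $\varepsilon\omega+z^2+\delta$ is bounded, and $\int_\sigma^\tau|\beta|\ge\nu\eta(\tau-\sigma)^2/4$. With $J^*=\sup_{[0,T]}|J|$, Gronwall's inequality therefore gives

$$M(\tau)\le CM(\tau_0)\,e^{-c\int_{\tau_0}^\tau|\beta|}+CJ^*/\varepsilon .\tag{18}$$

Let $\tau_1=\tau_0+C_3\log(1/\delta)=o(1/\eta)$. On $[0,\tau_1]$ we have $|\beta|\ge h_0/2$ and $\int z\le C\rho+C\delta\tau_1=O(\rho)$, so (15) holds there. In particular $M(\tau_0)\le C/(\eta\delta)\le C/\delta^2$. If $C_3$ is large, the first term of (18) is thus at most 1 for $\tau\ge\tau_1$.

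Hence $M$ and $N$ are at most $C(1+J^*)/\varepsilon$ on $[\tau_1,T]$. By (11) and (17), $J$ changes on this interval by at most $C\sqrt\rho\,(1+J^*)$. So $J^*=O(1)$, and (16) follows. Finally, (14) gives

$$db_1=-\nu\eta\rho^2V(T)/z'(T)=O(\varepsilon).$$

**Step 5: the bound on $dr_1$.** The equations for $z'$ and $y'$ are smooth in $(j,b,z,y)$, with bounded derivatives. Their Jacobian $H$ with respect to $(z,y)$ has trace $\beta-\kappa(1+p)+O(\rho)\le-c$. If $Y$ is the variation of $y$, then

$$\binom{z'}{y'}'=H\binom{z'}{y'}+O(\eta),\qquad \binom ZY'=H\binom ZY+O(|J|).$$

By (16), $J=O(1)$ and $(Z,Y)=O(1/\eta)$. So the Wronskian $W=z'Y-y'Z$ satisfies

$$W'=(\operatorname{tr}H)\,W+O(1),\qquad W(0)=O(1/\eta).$$

Since $T\asymp1/\eta$, we get $W(T)=O(1)$. At the exit, $\rho^2dr_1=Y-y'Z/z'=W/z'$. Hence $dr_1=O(\rho^{-4})=O(L^4)$. ∎

## 5. The loop: $z\ge\rho$

**Proposition 5.** After a further $t$-time $O(L^2)$, the solution returns to $\Sigma$ transversally, with

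$$u_2=Pu_1+o(1),\qquad du_2=DP(u_1)\,du_1+o(1),\qquad dr_2=O(e^{CL}).$$

This arc is at Hausdorff distance $o(1)$ from the loop (2).

*Proof.* Restart $t$ at $u_1$. We have

$$\dot u=\eta\big[(\mu-\alpha a,\nu)-x\,(0,\nu b)-py\,(1,\nu)\big].$$

By (6) and the definition of $G$, the terms containing $y$ cancel in the following identity:

$$\frac d{dt}\big[\Phi(u)+(0,\eta z)\big]=\eta\big[\varphi_0(u)+x\,\varphi_1(u)\big].\tag{19}$$

Here $\varphi_0,\varphi_1$ are bounded in $C^1(Q)$. The right side will be $O(\varepsilon)$, so crude bounds on the solution and its variation will suffice.

**Step 1: the solution.** Follow it while $z\ge\rho$, $t\le L^3$, $u\in Q$ and $\eta z\le1+\max_QG$. By (7), $x=O(1/\varepsilon)$. So (19) gives

$$\ell(u)=\ell(u_1)+o(1),\qquad \eta z=G(u_1)-G(u)+o(1).\tag{20}$$

Thus $u$ stays within $o(1)$ of the chord from $u_1$ to $Pu_1$, and the last two restrictions never become active.

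By (7), there is a constant $z_*\ge1$ such that $\xi x+\delta\le c_0y/2$ for $z\ge z_*$. The motion has three stages.

* *While $2p-1\ge c_0$, we have $\dot z\ge c_0y/2$.* For $z\ge z_*$ this follows from (6). Until $z$ reaches $z_*$ we have $\dot b=O(\eta)$, so $\beta\ge-C\varepsilon$. Since $y/x\ge c\rho$, this gives $\beta x\ge-c_0y/2$, and (6) applies again.
* *The band $|2p-1|\le c_0$ is crossed once, in time $O(1)$.* In this band (20) gives $\eta z\ge c$. Hence $\eta y\ge c$ and $\dot p\le-c$.
* *Afterwards $\dot z\le-c_0y/2$.* For $z\ge z_*$ this follows from (6). For $z\le z_*$, (20) gives $u=Pu_1+o(1)$. Then $\beta\le-c_0$, so $\beta x+\delta<0$, and (6) applies again.

In the first and third stages, $dt\le C(1+z)z^{-2}|dz|$ and $\rho\le z\le C/\eta$. Also $x/z\le C(1+z)^{-1/2}$. Integrating over all three stages gives

$$\int dt=O(L^2),\qquad\int\eta(1+z)\,dt=O(1),\qquad\int\frac xz\,dt=O(L).\tag{21}$$

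So the solution returns to $\Sigma$ at a time $t_2=O(L^2)$, with $\dot z\le-c\rho^2$ and $u_2=Pu_1+o(1)$.

By (20), $\hat y=\kappa\eta(z-x)=\kappa(G(u_1)-G(u))+o(1)$. To control $\hat x$, put $w=x^2-3py$. From (7) and $\dot p=O(1)$ we get $\dot w=-2x\,(w+O(x))$. Hence $w=O(1/\varepsilon)$, that is, $\hat x^2-3p\hat y=O(\varepsilon)$. Since $u$ travels from one end of the chord to the other, the Hausdorff estimate follows.

**Step 2: the variation.** Substituting $y=\kappa(z-x)$ gives

$$
\begin{aligned}
\tfrac d{dt}\log z&=\kappa(2p-1)+\big(\beta-\kappa(2p-1)\big)x/z+\delta/z,\\
\tfrac d{dt}\log x&=\beta-3\kappa p-x+3\kappa p\,z/x+\delta/x .
\end{aligned}
$$

Let $U,\zeta,\chi$ be the variations of $u,\log z,\log x$, now at fixed $t$. Then

$$
\begin{aligned}
\dot U&=O\big(\eta(1+z)\big)\,(|U|+|\zeta|+|\chi|),\\
\dot\zeta&=O(|U|)+O(x/z)\,(|\zeta|+|\chi|),\\
\dot\chi&=-(x+\delta/x)\chi+(3\kappa pz/x)\big(\zeta-\chi+O(|U|)\big).
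\end{aligned}
$$

Initially $U=O(1)$, $\zeta=0$ and $\chi=O(L^4)$. Put $n(t)=L^4+\sup_{[0,t]}(L|U|+|\zeta|)$. By the third equation, $|\chi|$ decreases whenever it exceeds $|\zeta|+C|U|$. So $|\chi|\le Cn$. The first two equations then give

$$n(t)\le CL^4+C\int_0^t\Big(L\eta(1+z)+\frac1L+\frac xz\Big)\,n .$$

By (21) and Gronwall's inequality, $n\le e^{CL}$. Projecting onto $\Sigma$ costs only powers of $L$, because $|\dot z|\ge c\rho^2$ there. So $dt_2$ and $dr_2$ are $O(e^{CL})$.

Since $z=\rho$ at both ends, (19) gives

$$\Phi(u_2)-\Phi(u_1)=\eta\int_0^{t_2}(\varphi_0+x\varphi_1)\,dt .$$

Differentiate this identity and use $x=O(1/\varepsilon)$:

$$D\Phi(u_2)\,du_2-D\Phi(u_1)\,du_1=O(\varepsilon e^{CL})=o(1).$$

As $DP(u_1)=D\Phi(Pu_1)^{-1}D\Phi(u_1)$ and $u_2=Pu_1+o(1)$, the formula for $du_2$ follows. ∎

## 6. Proof of Theorem 1(b) and (c)

By Lemma 3 and Propositions 4 and 5, the return map

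$$\Pi=(\Pi_u,\Pi_r):B\times I\to\mathbb R^2\times I,\qquad(u_0,r_0)\mapsto(u_2,r_2),$$

is smooth, and $\Pi_u=PS(u_0)+o(1)$. In the coordinates $(u,\eta r)$, which correspond to the normalisation (8),

$$D\Pi=\begin{pmatrix}A_\lambda(u_0)&0\\0&0\end{pmatrix}+o(1),\tag{22}$$

where $\lambda\in[0,1]$ depends on the point.

For each $u\in B$, the map $\Pi_r(u,\cdot)$ is therefore a contraction of $I$. Its fixed point $r(u)$ is smooth in $u$, with $\eta\,Dr=o(1)$, by the implicit function theorem. Put $F(u)=\Pi_u(u,r(u))$. Then

$$F(\bar u)=\bar u+o(1),\qquad DF(u)=A_\lambda(u)+o(1).$$

By Lemma 2, the segment $\{A_\lambda(\bar u):0\le\lambda\le1\}$ has a compact convex neighbourhood $\mathcal N$ consisting of matrices of spectral radius less than 1. If $B$ was chosen small enough, then $DF\in\mathcal N$ on $B$ for small $\varepsilon$. Averages of $DF$ along segments also lie in $\mathcal N$. Hence

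$$\big|(u-F(u))-(\bar u-F(\bar u))\big|\ge c\,|u-\bar u|\qquad(u\in B).$$

So $|u-F(u)|^2$ attains its minimum over $B$ at an interior point $u^*=\bar u+o(1)$. Its gradient vanishes there, and $\mathrm{Id}-DF(u^*)$ is invertible. Therefore $F(u^*)=u^*$.

The fixed point $(u^*,r(u^*))$ of $\Pi$ gives a periodic orbit $\psi_\varepsilon$. Its nontrivial multipliers are the eigenvalues of (22), which lie inside the unit circle for small $\varepsilon$.

The slow arc of $\psi_\varepsilon$ converges to the drift arc of $\Gamma$ by Step 1 of Proposition 4. The other arc converges to the loop of $\Gamma$ by Proposition 5. This proves (b).

Part (c) follows from Step 1 of Proposition 4, including (10), and from the bound $O(\eta L^2)$ on the $s$-duration of the loop. ∎
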